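\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\ks}{\mathsf{k}^{*}}
\DeclareMathOperator{\ord}{ord}

\title[The size of the cross number]{The size of the cross number\\ in groups of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conjecture of Krause and Zahlten predicts that the little cross number $\kk(G)$ of a finite Abelian group $G$ equals its classical lower bound $\ks(G)$. We prove this for every group up to a factor $O(\log(2\min(r,\omega)))$, where $r$ is the rank of $G$ and $\omega$ is the number of primes dividing $|G|$. The factor is bounded when $G$ has boundedly many distinct invariant factors, which determines the order of magnitude of $\kk(G)$ for all such groups. It tends to $1$, uniformly in the rank, when the sum of $(\log p)/p$ over the primes dividing $|G|$ tends to $0$. These results come from a single inequality, obtained by sorting the terms of a sequence according to their orders and treating each class in a suitable characteristic.
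\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $G$ is a non-trivial additive finite Abelian group and $n$ is its exponent. The letters $p$ and $\ell$ denote primes, $\omega(n)$ is the number of primes dividing $n$, and $\log$ is the natural logarithm.

\medskip
Write $G\simeq C_{\nu_1}\oplus\dots\oplus C_{\nu_R}$, where each $C_{\nu_i}$ is cyclic of prime power order $\nu_i>1$. The \emph{$p$-rank} $r_p$ of $G$ counts the $\nu_i$ which are powers of $p$. The integers $r=\max_p r_p$ and $R=\sum_p r_p$ are the \emph{rank} and the \emph{total rank} of $G$. There is also a unique decomposition $G\simeq C_{n_1}\oplus\dots\oplus C_{n_r}$ with $1<n_1\mid\dots\mid n_r$, and the $n_i$ are the \emph{invariant factors} of $G$.

\medskip
A finite sequence $S=(g_1,\dots,g_m)$ of elements of $G$ is \emph{zero-sumfree} if none of its non-empty subsequences has sum $0$. Its \emph{cross number} is
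$$\kk(S)=\sum_{j=1}^m\frac1{\ord(g_j)}.$$
The \emph{little cross number} $\kk(G)$ is the largest cross number of a zero-sumfree sequence in $G$. The \emph{cross number} $\mathsf K(G)$ is the largest cross number of a minimal non-empty zero-sum sequence. These invariants originate in the work of U.~Krause \cite{Krause} on class groups of number fields, and their role in factorization theory is described in \cite{GHK}. Adding or deleting one term shows that
$$\kk(G)+\frac1n\le \mathsf K(G)\le \kk(G)+\frac12,$$
so we only deal with $\kk(G)$.

\medskip
Taking $\nu_i-1$ copies of a generator of each $C_{\nu_i}$ gives
$$\kk(G)\ge\ks(G):=\sum_{i=1}^R\Bigl(1-\frac1{\nu_i}\Bigr).$$
This lower bound has the size of the total rank:
\begin{equation}\label{eq:kstar}
\frac R2\le\sum_{p\mid n}r_p\Bigl(1-\frac1p\Bigr)\le\ks(G)<R.
\end{equation}
The following statement goes back to U.~Krause and C.~Zahlten \cite{KZ}, whose formulation is in terms of $\mathsf K(G)$.

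\begin{conjecture}\label{conj:KZ}
Every finite Abelian group $G$ satisfies $\kk(G)=\ks(G)$.
\end{conjecture}

A.~Geroldinger \cite{Ger} proved this for $p$-groups, and further special families are treated in \cite{GS2,He,Kim}. For arbitrary groups, the upper bounds known to us are of two kinds. The first is due to A.~Geroldinger and R.~Schneider \cite{GS3} (see also \cite[Section 5.5]{GHK}), and the second to B.~Girard \cite{Gir}.

\begin{theorem}\label{thm:known}
Let $G$ have rank $r$ and exponent $n$.
\begin{itemize}
\item[$(i)$] One has $\kk(G)\le\log|G|$.
\item[$(ii)$] One has $\kk(G)\le c_r\,\omega(n)$, where $c_r$ depends only on $r$.
\end{itemize}
\end{theorem}

Girard also showed that Conjecture \ref{conj:KZ} holds asymptotically when $r$ and $\omega(n)$ are fixed and the least prime divisor of $n$ tends to infinity.

\medskip
Theorem \ref{thm:known} leaves even the approximate size of $\kk(G)$ undetermined. For instance, let $G=C_{2^a}^{\,r}\oplus C_m$, where $m$ is odd and $\omega(m)=r$. Then $\ks(G)<2r$, whereas the first bound tends to infinity with $a$. The second bound exceeds $r^2/2$ for any admissible $c_r$, because the group $C_2^r$ forces $c_r\ge r/2$. Our purpose is to close this gap, up to a logarithm in general and up to a constant for wide classes of groups.

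\medskip
The work closest to ours in method concerns the Davenport constant $\mathsf D(G)$, which exceeds by one the largest length of a zero-sumfree sequence in $G$. Recently, G.~Wang \cite{Wang} proved that $\mathsf D(G)\le\frac{16}5rn$, by combining a probabilistic argument with the group algebra approach of P.~van Emde Boas and D.~Kruyswijk \cite{vEBK}. This controls the cross number of zero-sumfree sequences whose terms all have the same order. We use a combination of the same two tools. The additional difficulty is that terms of all orders occur at once, and that the $p$-ranks may be very unequal.

\section{New results and plan of the paper}\label{sec:new}

Let $\mathcal Q_n$ be the set of all prime powers $q>1$ dividing $n$. If $q\in\mathcal Q_n$ is a power of $p$, we put $h(q)=r_p\log p$. We then define
$$\Lambda(G)=\sum_{\substack{\{q,q'\}\subseteq\mathcal Q_n\\ \gcd(q,q')=1}}\min\Bigl(\frac{h(q')}{q},\frac{h(q)}{q'}\Bigr),$$
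where the sum runs over unordered pairs. Our first main theorem bounds the possible failure of Conjecture \ref{conj:KZ} in terms of this quantity.

\begin{theorem}\label{thm:one}
For every finite Abelian group $G$ of exponent $n>1$, one has
$$\sqrt{\kk(G)}-\sqrt{\ks(G)}\ \le\ \sqrt{2\Lambda(G)}\ \le\ \sum_{p\mid n}\frac{\sqrt{r_p\log p}}{\sqrt p-1}.$$
\end{theorem}

A $p$-group has $\Lambda(G)=0$, so this contains Geroldinger's formula for $\kk(G)$. The right-hand side depends on the $p$-ranks alone, and not on the powers of the primes dividing $n$. Our second main theorem is the resulting comparison of $\kk(G)$ with $\ks(G)$.

\begin{theorem}\label{thm:two}
Let $G$ be a finite Abelian group of rank $r$ and exponent $n>1$. Let $s$ be the number of integers $j\ge0$ such that $[2^j,2^{j+1})$ contains some $p$-rank of $G$. Then:
\begin{itemize}
\item[$(i)$] $\kk(G)\le15\,(1+\log\omega(n))\,\ks(G)$;
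\item[$(ii)$] $\kk(G)\le83\,s\,\ks(G)$.
\end{itemize}
In particular,
$$\ks(G)\le\kk(G)\le83\,\bigl(1+\log_2\min(r,\omega(n))\bigr)\,\ks(G),$$
and if the invariant factors of $G$ take $t$ distinct values, then $\kk(G)\le83\,t\,\ks(G)$.
\end{theorem}

Thus $\kk(G)=R^{1+o(1)}$ as $R\to\infty$, uniformly over all finite Abelian groups. For the groups $C_{2^a}^{\,r}\oplus C_m$ considered above, $\kk(G)$ has order exactly $r$. We do not prove Conjecture \ref{conj:KZ} itself, and we do not remove the logarithm in full generality.

\medskip
Theorem \ref{thm:one} also gives two situations in which Conjecture \ref{conj:KZ} is asymptotically true although the rank is unbounded. To state the first one, we set
$$\lambda(n)=\sum_{p\mid n}\frac{\log p}p\qquad\text{and}\qquad c(n)=\sup_{\exp(G)=n}\frac{\kk(G)}{\ks(G)}.$$

\begin{proposition}\label{prop:exponent}
For every $n\ge2$, one has
$$1\le c(n)\le\bigl(1+5\sqrt{\lambda(n)}\bigr)^2.$$
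Hence $c(n)\to1$ as $\lambda(n)\to0$. Moreover, $c(n)=O(\log\log n)$ as $n\to\infty$, and $\sum_{2\le n\le x}c(n)=O(x)$.
\end{proposition}

For comparison, Theorem \ref{thm:known} $(i)$ gives $c(n)=O(\log n)$. In the second situation the primes are arbitrary, but one of them carries most of the rank.

\begin{proposition}\label{prop:dominant}
For every non-trivial finite Abelian group $H$, there is a constant $c_H$ with the following property. If $p\nmid|H|$ and $P$ is an Abelian $p$-group of rank $r\ge1$, then
$$\kk(P\oplus H)\le\ks(P\oplus H)+c_H\sqrt r.$$
\end{proposition}

Section \ref{sec:props} derives the two propositions from Theorem \ref{thm:one}. Section \ref{sec:method} describes the method and explains where $\Lambda(G)$ comes from. Section \ref{sec:lemmas} contains an algebraic lemma and a probabilistic one, from which Theorems \ref{thm:one} and \ref{thm:two} are deduced in Section \ref{sec:main}. In Section \ref{sec:remark}, we exhibit groups for which our argument does lose a logarithm.

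\section{Proofs of Propositions \ref{prop:exponent} and \ref{prop:dominant}}\label{sec:props}

Here and below, we write
$$w_p=\frac{\sqrt{\log p}}{\sqrt p-1}\qquad\text{and}\qquad W(G)=\sum_{p\mid n}w_p\sqrt{r_p}.$$
With this notation, Theorem \ref{thm:one} gives
\begin{equation}\label{eq:W}
\sqrt{\kk(G)}\le\sqrt{\ks(G)}+W(G).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:exponent}]
For every prime $p$,
$$\frac{w_p^2}{1-1/p}=\frac{\log p}p\cdot\frac1{(1-1/p)(1-1/\sqrt p)^2}\le\frac{25\log p}p,$$
since the second factor decreases with $p$ and is less than $24$ for $p=2$. By the Cauchy--Schwarz inequality and \eqref{eq:kstar}, every group $G$ of exponent $n$ satisfies
$$W(G)^2\le\Bigl(\sum_{p\mid n}r_p\Bigl(1-\frac1p\Bigr)\Bigr)\Bigl(\sum_{p\mid n}\frac{w_p^2}{1-1/p}\Bigr)\le25\,\lambda(n)\,\ks(G).$$
The bound on $c(n)$ now follows from \eqref{eq:W}, and it implies $c(n)\le2+50\lambda(n)$. By Mertens' estimate,
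$$\lambda(n)\le\sum_{p\le\log n}\frac{\log p}p+\frac1{\log n}\sum_{p\mid n}\log p\le\log\log n+O(1).$$
Finally, $\sum_{n\le x}\lambda(n)\le x\sum_p(\log p)/p^2=O(x)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dominant}]
Let $G=P\oplus H$, and let $b$ be the sum of $h(q')$ over the prime powers $q'>1$ dividing $\exp(H)$. This number depends only on $H$. In the sum defining $\Lambda(G)$, the pairs containing no power of $p$ contribute $\Lambda(H)$, and the others contribute at most $\sum_{i\ge1}b/p^i\le b$. With $B=\Lambda(H)+b$, Theorem \ref{thm:one} yields
$$\kk(G)\le\ks(G)+2\sqrt{2B\,\ks(G)}+2B.$$
As $\ks(G)\le r+\ks(H)$, the claim follows.
\end{proof}

\section{Outline of the method}\label{sec:method}

Let $F$ be a field. We denote by $(X^g)_{g\in G}$ the standard basis of the group algebra $F[G]$. If $(g_1,\dots,g_m)$ is zero-sumfree and $a_1,\dots,a_m\in F^\times$, then
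\begin{equation}\label{eq:nonzero}
\prod_{j=1}^m\bigl(1-a_j^{-1}X^{g_j}\bigr)\ne0,
\end{equation}
because the coefficient of $X^0$ in this product is $1$. This classical observation underlies \cite{Olson,vEBK,GS3}.

\medskip
Suppose that $F$ has characteristic $p$. The Sylow $p$-subgroup of $G$ can then be handled without loss, by nilpotency. The other Sylow subgroups are handled through their characters, and they cause an error governed by the logarithm of the number of characters involved. We therefore split a zero-sumfree sequence into classes, one for each prime, and use a different field for each class.

\medskip
Everything depends on how the splitting is done. Consider the terms whose order is divisible by two coprime prime powers $q$ and $q'$. Roughly speaking, assigning them to $q$ costs $h(q')/q$, and assigning them to $q'$ costs $h(q)/q'$. The larger prime power can be the wrong choice when the ranks are unequal. However, the first cost is at most the second exactly when $q'h(q')\le qh(q)$. Hence a single total order makes the cheaper choice for all pairs simultaneously.

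\medskip
Accordingly, we fix a total order $\prec$ on $\mathcal Q_n$ such that
$$q'\prec q\quad\Longrightarrow\quad q'h(q')\le qh(q).$$
The powers of any given prime appear in increasing order. For $q\in\mathcal Q_n$, let $m_q$ be the least common multiple of those $q'\prec q$ which are coprime to $q$, with $m_q=1$ if there are none. We put
$$H_q=\{x\in G\ :\ m_qx=0\}.$$
The \emph{type} of a non-zero element $g\in G$ is the last element of $\mathcal Q_n$, for the order $\prec$, which divides $\ord(g)$.

\begin{lemma}\label{lem:order}
With the above notation, the following hold.
\begin{itemize}
\item[$(i)$] An element $g$ of type $q$ can be written as $g=u+v$, where $\ord(u)=q$, $v\in H_q$ and $\ord(g)=q\ord(v)$.
\item[$(ii)$] One has $\displaystyle\sum_{q\in\mathcal Q_n}\frac{\log|H_q|}q\le\Lambda(G)$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Let $q$ be a power of $p$. Write $g=u+v$, where $\ord(u)$ is a power of $p$ and $\ord(v)$ is prime to $p$, so that $\ord(g)=\ord(u)\ord(v)$. Higher powers of $p$ come after $q$, so $\ord(u)=q$. Every prime power $q'>1$ dividing $\ord(v)$ is coprime to $q$ and comes before $q$. Therefore $\ord(v)$ divides $m_q$.

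\medskip
$(ii)$ Write $m_q=\prod_\ell\ell^{b_\ell}$, where $\ell$ runs over the prime divisors of $n$ not dividing $q$. The powers of $\ell$ which come before $q$ are exactly $\ell,\ell^2,\dots,\ell^{b_\ell}$. The Sylow $\ell$-subgroup of $H_q$ has rank at most $r_\ell$ and exponent dividing $\ell^{b_\ell}$. Hence
$$\log|H_q|\le\sum_\ell b_\ell\,r_\ell\log\ell=\sum_{\substack{q'\prec q\\ \gcd(q,q')=1}}h(q').$$
We divide by $q$ and sum over $q$. Each coprime pair with $q'\prec q$ then contributes $h(q')/q$. By the choice of $\prec$, this is the minimum of $h(q')/q$ and $h(q)/q'$.
\end{proof}

\section{Two lemmas on group algebras and characters}\label{sec:lemmas}

The first lemma is a weighted form of Olson's nilpotency argument \cite{Olson}. It is the group algebra statement behind Geroldinger's theorem \cite{Ger}, and we include a proof.

\begin{lemma}\label{lem:nil}
Let $P$ be a non-trivial finite Abelian $p$-group and let $F$ be a field of characteristic $p$. If $u_1,\dots,u_m\in P$ satisfy $\sum_j1/\ord(u_j)>\ks(P)$, then
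$$\prod_{j=1}^m(1-X^{u_j})=0\quad\text{in }F[P].$$
\end{lemma}

\begin{proof}
Let $(e_1,\dots,e_d)$ be a basis of $P$, with $\ord(e_i)=\nu_i$, and put $Y_i=X^{e_i}-1$. Then
$$F[P]\simeq F[Y_1,\dots,Y_d]/(Y_1^{\nu_1},\dots,Y_d^{\nu_d}).$$
Give the monomial $Y_1^{b_1}\cdots Y_d^{b_d}$ the weight $\sum_ib_i/\nu_i$. For $x\ge0$, let $J_x$ be the ideal spanned by the monomials of weight at least $x$. Clearly $J_xJ_y\subseteq J_{x+y}$. A non-zero monomial has $b_i\le\nu_i-1$ for all $i$, so $J_x=0$ for $x>\ks(P)$. It thus suffices to show that $1-X^u\in J_{1/q}$ whenever $u$ has order $q$.

\medskip
Write $u=\sum_ic_ie_i$ with integers $c_i\ge0$, and set $d_i=\max(1,\nu_i/q)$. This is a power of $p$, and it divides $c_i$ because $qu=0$. In characteristic $p$ we obtain
$$X^{c_ie_i}=(1+Y_i^{d_i})^{c_i/d_i}\equiv1\pmod{J_{1/q}},$$
as $Y_i^{d_i}$ has weight $d_i/\nu_i\ge1/q$. Multiplying over $i$ gives $X^u\equiv1\pmod{J_{1/q}}$.
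\end{proof}

The proof of Theorem \ref{thm:known} $(i)$ covers every character of a group once by cosets of prescribed subgroups. We need to cover every character many times. A random choice achieves this, by the usual exponential moment argument.

\begin{lemma}\label{lem:cover}
Let $H$ be a finite Abelian group, possibly trivial, and let $F$ be an algebraically closed field whose characteristic does not divide $|H|$. Let $v_1,\dots,v_m\in H$ and $\mu=\sum_j1/\ord(v_j)$. There exist $a_1,\dots,a_m\in F^\times$ such that every character $\chi:H\to F^\times$ satisfies
$$\bigl|\{j\ :\ \chi(v_j)=a_j\}\bigr|\ge\mu-\sqrt{2\mu\log|H|}.$$
\end{lemma}

\begin{proof}
There is nothing to prove if $m=0$. If $H$ is trivial, we take $a_j=1$ for all $j$. So we assume that $\mu>0$ and $|H|>1$.

\medskip
Choose the $a_j$ independently, with $a_j$ uniformly distributed among the $\ord(v_j)$ distinct solutions of $a^{\ord(v_j)}=1$ in $F$. Let $N(\chi)$ be the number of $j$ with $\chi(v_j)=a_j$. For a fixed $\chi$, the events $\chi(v_j)=a_j$ are independent and have probabilities $1/\ord(v_j)$. Hence, for $\theta>0$,
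$$\mathbb E\,e^{-\theta N(\chi)}=\prod_{j=1}^m\Bigl(1-\frac{1-e^{-\theta}}{\ord(v_j)}\Bigr)\le e^{-(1-e^{-\theta})\mu}\le e^{-(\theta-\theta^2/2)\mu}.$$
There are $|H|$ characters, so some choice of the $a_j$ satisfies
$$\sum_\chi e^{-\theta N(\chi)}\le|H|\,e^{-(\theta-\theta^2/2)\mu}.$$
For this choice, each summand obeys the same bound. Thus, for every $\chi$,
$$N(\chi)\ge\mu-\frac{\theta\mu}2-\frac{\log|H|}\theta.$$
Taking $\theta=\sqrt{2(\log|H|)/\mu}$ proves the lemma.
\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Let $S=(g_1,\dots,g_m)$ be a zero-sumfree sequence in $G$ with $\kk(S)=\kk(G)$. Its terms are non-zero, so each of them has a type. For $q\in\mathcal Q_n$, we put
$$I_q=\{j\ :\ g_j\text{ has type }q\},\qquad k_q=\sum_{j\in I_q}\frac1{\ord(g_j)},\qquad L_q=\frac{\log|H_q|}q.$$
For $j\in I_q$, write $g_j=u_j+v_j$ as in Lemma \ref{lem:order} $(i)$. Then
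\begin{equation}\label{eq:mu}
\sum_{j\in I_q}\frac1{\ord(v_j)}=qk_q.
\end{equation}

\medskip
Fix a prime $p\mid n$, and write $G=P\oplus H$, where $P$ is the Sylow $p$-subgroup. Let $\mathcal Q(p)$ be the set of powers of $p$ in $\mathcal Q_n$. We claim that
\begin{equation}\label{eq:local}
\sum_{q\in\mathcal Q(p)}\Bigl(k_q-\sqrt{2k_qL_q}\Bigr)\le\ks(P).
\end{equation}

Let $F$ be an algebraic closure of $\mathbb F_p$. For each $q\in\mathcal Q(p)$, we apply Lemma \ref{lem:cover} to the subgroup $H_q$ of $H$ and to the elements $(v_j)_{j\in I_q}$. This provides scalars $(a_j)_{j\in I_q}$ in $F^\times$. For a character $\chi:H\to F^\times$, let
$$I_q(\chi)=\{j\in I_q\ :\ \chi(v_j)=a_j\}.$$
The restriction of $\chi$ to $H_q$ is a character of $H_q$. By \eqref{eq:mu}, we therefore have
\begin{equation}\label{eq:covered}
\frac{|I_q(\chi)|}q\ge\frac{qk_q-\sqrt{2qk_q\log|H_q|}}q=k_q-\sqrt{2k_qL_q}
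\end{equation}
for every $\chi$ and every $q\in\mathcal Q(p)$.

\medskip
The sets $I_q$ are disjoint, so \eqref{eq:nonzero} shows that
$$f=\prod_{q\in\mathcal Q(p)}\ \prod_{j\in I_q}\bigl(1-a_j^{-1}X^{g_j}\bigr)$$
is a non-zero element of $F[G]$. Each character $\chi$ of $H$ defines an algebra homomorphism
$$\varphi_\chi:F[G]\to F[P],\qquad X^{u+v}\mapsto\chi(v)X^u\quad(u\in P,\ v\in H).$$
Since $p\nmid|H|$, the character table of $H$ is invertible over $F$. The maps $\varphi_\chi$ thus have no common non-zero element in their kernels, and we may choose $\chi$ with $\varphi_\chi(f)\ne0$.

\medskip
For $j\in I_q(\chi)$, the map $\varphi_\chi$ sends $1-a_j^{-1}X^{g_j}$ to $1-X^{u_j}$. Consequently,
$$\prod_{q\in\mathcal Q(p)}\ \prod_{j\in I_q(\chi)}(1-X^{u_j})$$
divides $\varphi_\chi(f)$, and is therefore non-zero. As $\ord(u_j)=q$ for $j\in I_q$, Lemma \ref{lem:nil} gives
$$\sum_{q\in\mathcal Q(p)}\frac{|I_q(\chi)|}q\le\ks(P).$$
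Together with \eqref{eq:covered}, this proves \eqref{eq:local}.

\medskip
We now sum \eqref{eq:local} over the primes $p\mid n$. The numbers $\ks(P)$ add up to $\ks(G)$, and the numbers $k_q$ add up to $\kk(G)$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:order} $(ii)$,
$$\kk(G)\le\ks(G)+\sum_{q\in\mathcal Q_n}\sqrt{2k_qL_q}\le\ks(G)+\sqrt{2\,\kk(G)\Lambda(G)}.$$
Dividing by $\sqrt{\kk(G)}$ and using $\kk(G)\ge\ks(G)>0$, we obtain the first inequality of the theorem.

\medskip
For the second one, we bound each minimum in $\Lambda(G)$ by the corresponding geometric mean:
$$2\Lambda(G)\le\sum_{q\in\mathcal Q_n}\sum_{q'\in\mathcal Q_n}\sqrt{\frac{h(q)h(q')}{qq'}}=\Biggl(\sum_{q\in\mathcal Q_n}\sqrt{\frac{h(q)}q}\Biggr)^2.$$
The powers of $p$ contribute at most $\sqrt{r_p\log p}\,\sum_{i\ge1}p^{-i/2}=w_p\sqrt{r_p}$ to the last sum. Hence $\sqrt{2\Lambda(G)}\le W(G)$.
\end{proof}

The remaining ingredient is the inequality of Rosser and Schoenfeld \cite[Corollary 1]{RS}: for every $x>1$, the number $\pi(x)$ of primes up to $x$ satisfies $\pi(x)<1.25506\,x/\log x$.

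\begin{proof}[Proof of Theorem \ref{thm:two}]
Every prime $p$ satisfies $\pi(p)w_p^2\le4.11$. Indeed, the left-hand side is less than $4.05$ for $p=2$ and less than $4.101$ for $p=3$, while for $p\ge5$,
$$\pi(p)w_p^2=\frac{\pi(p)\log p}{p\,(1-1/\sqrt p)^2}\le\frac{1.25506}{(1-1/\sqrt5)^2}<4.11.$$
The $i$-th smallest element $p$ of any set of primes has $\pi(p)\ge i$, and so $w_p^2\le4.11/i$. It follows that every non-empty finite set $\mathcal A$ of primes satisfies
\begin{equation}\label{eq:sums}
\sum_{p\in\mathcal A}w_p^2\le4.11\,(1+\log|\mathcal A|)\qquad\text{and}\qquad\sum_{p\in\mathcal A}w_p\le2\sqrt{4.11\,|\mathcal A|}.
\end{equation}

\medskip
$(i)$ By the Cauchy--Schwarz inequality, \eqref{eq:sums} and \eqref{eq:kstar},
$$W(G)^2\le R\sum_{p\mid n}w_p^2\le8.22\,(1+\log\omega(n))\,\ks(G).$$
Since $(1+\sqrt{8.22})^2<15$, the assertion follows from \eqref{eq:W}.

\medskip
$(ii)$ Let $\mathcal A_j$ be the set of primes $p$ with $2^j\le r_p<2^{j+1}$, and let $R_j=\sum_{p\in\mathcal A_j}r_p$. Then $2^j|\mathcal A_j|\le R_j$, so \eqref{eq:sums} gives
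$$\sum_{p\in\mathcal A_j}w_p\sqrt{r_p}\le2\sqrt{4.11\cdot2^{j+1}|\mathcal A_j|}\le\sqrt{32.88\,R_j}.$$
Exactly $s$ of the $R_j$ are non-zero, and their sum is $R$. By the Cauchy--Schwarz inequality and \eqref{eq:kstar},
$$W(G)^2\le32.88\,sR\le65.76\,s\,\ks(G).$$
Since $(1+\sqrt{65.76})^2<83$, the assertion follows from \eqref{eq:W}.

\medskip
Finally, the non-zero $p$-ranks lie in $[1,r]$, so $s\le1+\log_2r$. Combined with $(i)$ and $(ii)$, this gives the bound in terms of $\min(r,\omega(n))$. Moreover, for $p\mid n$, the rank $r_p$ is the number of invariant factors divisible by $p$, and it is determined by the value of the least of them. Hence $s\le t$, which gives the last assertion.
\end{proof}

\section{A concluding remark}\label{sec:remark}

The logarithm in Theorem \ref{thm:two} cannot be removed by a sharper estimate of $\Lambda(G)$. For large $x$, consider the group
$$G_x=\bigoplus_{p\le x}C_p^{\,r_p},\qquad r_p=\Bigl\lceil\frac{x\log p}p\Bigr\rceil.$$
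By Mertens' estimates, its total rank is asymptotic to $x\log x$. A pair of primes $\ell<p\le x$ contributes at least $x(\log\ell)^2/(\ell p)$ to $\Lambda(G_x)$. Therefore
$$\Lambda(G_x)\ge x\Bigl(\sum_{\ell\le\sqrt x}\frac{(\log\ell)^2}\ell\Bigr)\Bigl(\sum_{\sqrt x<p\le x}\frac1p\Bigr)\gg x(\log x)^2,$$
and the last quantity has the order of $\ks(G_x)\log\omega(|G_x|)$. This is a limitation of Theorem \ref{thm:one}, and not a lower bound for $\kk(G_x)$. The groups $G_x$ are thus natural test cases for the question that we leave open.

\begin{problem}
Is there an absolute constant $C$ such that $\kk(G)\le C\,\ks(G)$ for every finite Abelian group $G$?
\end{problem}

\end{document}
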